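\documentclass[10pt,letterpaper,twocolumn,prl]{revtex4-1}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Phase-selected merging, annihilation and transmission of localized dissipative structures in an AC-driven damped nonlinear Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \noindent We prove a collision law for the localized dissipative structures of the AC-driven damped nonlinear
  Schr\"odinger equation at large driving frequency. A collision shifts the phase of each structure by an explicit
  angle set by the two velocities, and one inequality decides whether that structure stays locked to the driver or
  decays. At any fixed relative height above the existence threshold, the phase profile of the driver can
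  therefore be chosen to keep both structures, either one, or neither. We also prove annihilation under a static
  Gaussian profile. The results hold for the full field equation, with radiation included.
\end{abstract}

\maketitle

\noindent A medium that is both driven and damped can hold isolated excitations on top of a uniform state. Such
localized dissipative structures (LDSs) occur in chemistry, fluids, gas discharges and optics~\cite{purwins}. In
Kerr resonators they are the temporal cavity solitons that underlie optical buffers and microresonator frequency
combs~\cite{leo,review}. Their number need not be conserved when they collide, and it is hard to predict, because
the field passes far from any stationary state.

For the AC-driven damped nonlinear Schr\"odinger equation (NLSE), Jang \emph{et al.}~\cite{jang} pushed two LDSs
together with a Gaussian modulation of the driver phase and saw them merge or annihilate. Their simulations
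indicated that the driving frequency and strength decide the outcome, while the phase profile mainly fixes when the
collision happens. These scenarios were revisited in~\cite{saha}, and collisions of LDSs with different group
velocities have been observed under bichromatic driving~\cite{weng}. Analytical work has concentrated on the force
between weakly overlapping tails~\cite{cai,parra,leshem,silvestri}, and rigorous work on the existence and
stability of steady pulses and multipulses~\cite{bengel,bengelderijk}. Neither approach reaches through a
collision. Annihilation has been analyzed in reduced models of reaction-diffusion systems~\cite{nishiura}, but for
the driven NLSE we know of no proof that a collision removes an LDS, and of no formula for how many remain.

Here we obtain such a formula, and prove it, for collisions at nonzero velocity and large driving frequency. It
shows that in this regime the phase profile selects the outcome with the driving frequency and strength held
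fixed. Two classical ingredients enter: the pendulum that describes the locking of a soliton to the
driver~\cite{kaupnewell,nozaki}, and the phase shift of colliding NLSE solitons~\cite{zs}. To control the errors we
use the dressing transformation as a system of coordinates, an idea taken from the stability theory of the
conservative equation~\cite{mp,cp,kt}. The main new estimate bounds the radiation over many photon lifetimes,
sharply enough that it cannot disturb the pendulum.

We start by stating the results. The model, on the whole line, is~\cite{ll,jang}
\begin{equation}
  \label{LLN}
  i\psi_T+|\psi|^2\psi+\psi_{zz}=-i\psi+\Delta\psi+iS_0e^{i\phi(z,T)}.
\end{equation}
For large $\Delta$, LDSs exist up to $\Delta_\mathrm{c}\simeq\pi^2S_0^2/8$~\cite{barashenkov}. We fix
$\rho=\pi S_0/\sqrt{8\Delta}>1$ and let $\eps=1/\Delta\to0$. With $\psi=\sqrt{2\Delta}\,u$, $x=\sqrt{\Delta}\,z$
and $t=\Delta T$,
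\begin{equation}
  \label{scaled}
  iu_t+u_{xx}+2|u|^2u-u=-i\eps u+\frac{2i\eps\rho}{\pi}e^{i\phi}.
\end{equation}
We take $\phi=\Phi(X,T)/\eps$ with $X=\eps x$, where $\Phi$ and each of its derivatives are $O(e^{-|X|})$
uniformly in $T\ge0$. The local wavenumber of the driver is $K=\Phi_X$. Its local detuning $d=1+K^2+\Phi_T$ is
assumed to be bounded below by a positive constant. The background is $b=\beta e^{i\phi}$, where
$\beta=-2i\eps\rho/(\pi d)+O(\eps^2)$ is the small root of $(2|\beta|^2-d+i\eps)\beta=2i\eps\rho/\pi$. An LDS on
this background is close to
\begin{equation}
  Q=\eta\sech[\eta(x-q)]\,e^{i\gamma+ip(x-q)}.
\end{equation}
Its position is $X=\eps q$. Its phase and frequency relative to the driver are
\begin{equation}
  \theta=\gamma-\phi(q,t),\qquad \Omega=\eta^2+(p-K)^2-d.
\end{equation}

In the limit, an LDS moves in one of two ways. With a dot for $\mathrm{d}/\mathrm{d}T$, a \emph{locked} LDS obeys
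\begin{equation}
  \label{locked}
  \dot X=2p,\qquad \eta\dot p=(K-p)(\dot\eta+2\eta),\qquad \Omega=0.
\end{equation}
This is the drift along phase gradients~\cite{firth,tweezing} with inertia included. A \emph{released} LDS coasts
and decays,
\begin{equation}
  \label{free}
  \dot X=2p,\qquad \dot p=0,\qquad \dot\eta=-2\eta.
\end{equation}
For a locked LDS we define $\alpha$, $g$, $M$ and the locking phase $\theta_*$ by
\begin{equation}
  \label{defs}
  \begin{gathered}
    \tan\alpha=\frac{p-K}{\eta},\qquad g=\rho\sech\Bigl(\frac{\pi}{2}\tan\alpha\Bigr),\\
    M=2\eta(1-\tan^2\alpha),\qquad \cos\theta_*=\frac{\dot\eta+2\eta}{2g}.
  \end{gathered}
\end{equation}
We call the motion \emph{regular} if $|\alpha|<\pi/4$ and $0<\theta_*<\pi/2$. Oscillations about it are those of a
tilted pendulum with energy
\begin{equation}
  \label{pendulum}
  H=\tfrac12Mw^2+2g(\theta\cos\theta_*-\sin\theta).
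\end{equation}
Here $w=(\eta-\eta_*)/\sqrt\eps$, and $\eta_*$ is the larger amplitude at which $\Omega$ vanishes for given $X$,
$T$ and $\Pi=\eta(p-K)$. We write $J$ for the area enclosed by a closed level curve of $H$, and $J_\mathrm{s}$ for
the area of the separatrix loop.

Suppose that two locked LDSs with $p_1>p_2$ meet at $T=T_\mathrm{c}$. With all quantities evaluated at that
moment, define the phase kicks
\begin{equation}
  \label{kicks}
  \begin{aligned}
    \delta_1&=\pi+2\alpha_2+2\Lambda\tan\alpha_1,\\
    \delta_2&=\pi-2\alpha_1-2\Lambda\tan\alpha_2,\\
    \Lambda&=\ln\frac{\cos[(\alpha_1+\alpha_2)/2]}{\sin[(\alpha_1-\alpha_2)/2]}.
  \end{aligned}
\end{equation}
Let $y_j\in[0,2\pi)$ equal $\delta_j+2\theta_{*j}$ modulo $2\pi$, and put
\begin{equation}
  \label{criterion}
  U_j=\sin\theta_{*j}\,(1-\cos y_j)-\cos\theta_{*j}\,(y_j-\sin y_j).
\end{equation}
The collision law is that \emph{LDS $j$ is retained if $U_j>0$ and released if $U_j<0$}. For a retained LDS, $J_j$
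denotes the area enclosed by the level curve through $(\theta_{*j}+\delta_j,0)$.

A \emph{scenario} on $[0,T_*]$ is a continuous pair of trajectories that follow Eq.~\eqref{locked} until they meet
at $T_\mathrm{c}\in(0,T_*)$, with $U_1U_2\neq0$, and then follow Eq.~\eqref{locked} or Eq.~\eqref{free} as the law
prescribes. It is \emph{admissible} if (i) $p_1>p_2$ throughout and all locked motion is regular; (ii) a retained
LDS has $J_je^{-2(T-T_\mathrm{c})}<J_\mathrm{s}(T)$; and (iii) a released LDS has $\Omega<0$ for $T>T_\mathrm{c}$,
and $\eta^2+\Omega\ne0$ for almost all $T$. These conditions involve only ordinary differential equations, and we
verify them in each application. Below, $\|\cdot\|_n$ is the $L^n$ norm in $x$, and $C,\kappa>0$ do not depend
on $\eps$.

\medskip\noindent\textbf{Theorem.} \emph{Fix an admissible scenario. Let $u-b$ initially belong to $H^2$ and lie
within $o(\sqrt\eps)$ in $L^2$ of $Q_1+Q_2$, with the initial parameters of the scenario and
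$\theta_j=\theta_{*j}$. Then there are a time $t_\mathrm{c}$, with $\eps t_\mathrm{c}\to T_\mathrm{c}$, and
time-dependent parameters such that, uniformly for $0\le T\le T_*$,
\begin{equation}
  \label{main}
  \|u-b-Q_1-Q_2\|_2\le Ce^{-\kappa|t-t_\mathrm{c}|}+o(\eps^{1/4}),
\end{equation}
and $(\eta_j,p_j,\eps q_j)$ converge to the scenario. A retained LDS stays inside its separatrix, with
$J\to J_je^{-2(T-T_\mathrm{c})}$. If both LDSs are released and $T_*$ is large enough, then
$\|u-b\|_2\le C(e^{-T/2}+\sqrt\eps)$ for all $T\ge T_*$. If in addition $\Phi$ vanishes after some time, $u$
converges exponentially to the homogeneous state.}
\medskip

We draw the consequences before giving the proof. Suppose first that the modulation is switched off before the
collision, so that $K=0$ and $d=1$. Equation~\eqref{locked} then gives $\eta=\cos\alpha$, $p=\sin\alpha$,
$\sin2\alpha\propto e^{-2T}$, and
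\begin{equation}
  \label{flat}
  \cos\theta_*=\frac{\cos^3\alpha\,\cosh(\frac\pi2\tan\alpha)}{\rho\cos2\alpha}.
\end{equation}
The outcome is thus an elementary function of $\rho$, $\alpha_1$ and $\alpha_2$. A retained LDS slows down toward
the usual stationary state, $\eta=1$ and $\cos\theta=1/\rho$.

Such a scenario is admissible for every $T_*$ under mild conditions. We require regular motion up to the collision,
and $|\alpha_j|\le\pi/8$ at the collision. We also require $\alpha_1\ge0$ if only the first LDS is released, and
$\alpha_2\le0$ if only the second is. Indeed, locked motion preserves the order of the $p_j$ and moves them
monotonically toward zero, while expression~\eqref{flat} increases with $|\alpha|$. This gives (i). For a released
LDS, both $\Omega$ and $\eta^2+\Omega$ strictly decrease, which gives (iii). Finally,
$J_\mathrm{s}=4\sqrt{g/M}\int_{U>0}\sqrt U\,\mathrm{d}y$, with $U$ the function of $y\in(0,2\pi)$ in
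Eq.~\eqref{criterion}. Neither $g$ nor $U$ decreases with time, and
$\dot M/M=(2\tan2\alpha-\tan\alpha)\tan2\alpha\le2$. Hence $J_\mathrm{s}$ decays no faster than $e^{-T}$, which
gives (ii).

As an example, let an LDS with $\alpha_1=\pi/8$ strike one at rest. Then $\delta_1\simeq\pi+1.338$ and
$\delta_2=3\pi/4$. For $\rho=2$ we have $(U_1,U_2)\simeq(-4.3,-1.6)$, and the pair annihilates. For $\rho=4$ we have
$(0.17,-0.79)$, and a single LDS remains, which is the signature of merging used in~\cite{jang}. For $\rho=20$ we
have $(0.62,0.06)$, and the two LDSs pass through each other. In fact there is no need to change $\rho$.

\medskip\noindent\textbf{Corollary 1.} \emph{For every $\rho>1$ there is $k_0>0$ with the following property. Take
two locked LDSs on the unmodulated driver, with $X_2-X_1\ge1$ and $k_0/4\ge p_1>p_2\ge-k_0/4$. Prescribe which of
them are to be retained: both, the first, the second, or neither. Then a phase profile $\Phi$, which vanishes
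initially and after a finite time, produces this outcome in the sense of the Theorem.}
\medskip

To see this, we first choose the velocities. Put $\alpha_{1,2}=\bar\alpha\pm a$ with $\bar\alpha>0$ small and
fixed, and let $a\to0$. Then $\delta_1\to\infty$ continuously, while $\delta_1+\delta_2\to2\pi$ and the two locking
phases tend to a common value $\theta_*$. The pair $(\delta_1,\delta_2)$ therefore comes arbitrarily close, modulo
$2\pi$, to $(\delta,-\delta)$ for any $\delta$. Now
\begin{equation}
  \label{values}
  \begin{aligned}
    U(2\theta_*)&=2(\sin\theta_*-\theta_*\cos\theta_*)>0,\\
    U(\pi+2\theta_*)&=-(\pi+2\theta_*)\cos\theta_*<0,\\
    U(4\theta_*)&=2\cos\theta_*\,(\sin2\theta_*-2\theta_*)<0,
  \end{aligned}
\end{equation}
and $U(y)>0$ for small $y>0$. So $\delta=0$ retains both LDSs and $\delta=\pi$ releases both. A value of $\delta$
slightly below $2\theta_*$ releases the first and retains the second. The mirror image, with $\bar\alpha<0$, does
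the opposite.

It remains to reach these velocities. Given smooth functions $p_j(T)$, define $\eta_j=(1-p_j^2)^{1/2}$,
$\dot X_j=2p_j$, $K_j=p_j+\eta_j\dot p_j/(\dot\eta_j+2\eta_j)$, and
\begin{equation}
  \Phi=\sum_jK_j(T)\,(X-X_j)\,\chi\bigl[(X-X_j)/\ell\bigr].
\end{equation}
Here $\chi$ is a smooth cutoff equal to one near zero, and $\ell$ is small. On the $j$th path $K=K_j$ and
$\Phi_T=-2p_jK_j$, so Eq.~\eqref{locked} holds. If $|p_j|,|\dot p_j|\le k_0$ with $k_0$ small, then $d\ge1/2$,
$\alpha_j=O(k_0)$ and $\cos\theta_{*j}=1/\rho+O(k_0^2)$, so the motion is regular. Let the $p_j$ follow the
unmodulated motion at first. Interpolate them, within two time units and keeping $p_1>p_2$, to constants near the
chosen values. This reduces $X_2-X_1$ by only $O(k_0)$. Hold them there until the gap has nearly closed, and then
join the unmodulated motion that ends in the chosen collision. The holding time is adjusted to match the positions.
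The $K_j$ vanish before the LDSs meet, so for small $\ell$ the two cutoffs do not overlap, and the scenario is
admissible as shown above.

The second line of Eq.~\eqref{values} says that a kick of $\pi$ releases an LDS at every driving strength. Slow
head-on collisions produce just this kick, which settles the outcome for a static profile of the shape used
in~\cite{jang}.

\medskip\noindent\textbf{Corollary 2.} \emph{Let $\rho>1$, $\Phi_0>1/8$, $\xi_0>0$ and
$\Phi=a^2\Phi_0\exp(-X^2/a^2)$. Start two locked LDSs at $X=\mp a\xi_0$ with $p=K$. If $a$ is small enough, they
annihilate for all sufficiently large $\Delta$.}
\medskip

For $\phi=\phi_0\exp(-z^2/z_0^2)$, the condition $\Phi_0>1/8$ reads $z_0^2<8\phi_0$. To prove the corollary, put
$X_1=-X_2=a\xi$. Up to $O(a^2)$, Eq.~\eqref{locked} becomes $\ddot\xi+2\dot\xi+8\Phi_0\xi e^{-\xi^2}=0$, with
$\cos\theta_*=1/\rho$. The velocity $\dot\xi$ stays positive while $\xi<0$, and the origin is a focus. Hence $\xi$
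crosses zero at a finite time with positive velocity. At that time $\alpha_1=-\alpha_2=O(a)$, so
$\delta_j=\pi+O(a|\ln a|)$ and both LDSs are released. Afterwards $\dot\Omega=-4\eta^2+O(a^2)$ and
$\Omega=\eta^2-1+O(a^2)$. Thus $\Omega$ and $\eta^2+\Omega$ strictly decrease while $\eta\ge1/2$, and both are
negative from then on. The scenario is admissible for every $T_*$.

We now turn to the proof of the Theorem. The field $v=u-b$ satisfies
\begin{equation}
  \label{veq}
  \begin{aligned}
    v_t&=i(v_{xx}+2|v|^2v-v)+F,\\
    F&=-\eps v+2i(2|v|^2b+v^2\bar b+2|b|^2v+b^2\bar v)+R.
  \end{aligned}
\end{equation}
The residual $R$ comes from the slow variation of $K$ and $\beta$. It obeys $\|R\|_\infty\lesssim\eps^2$ and
$\|R\|_2\lesssim\eps^{3/2}$, and it vanishes when $\Phi\equiv0$. The solution remains in $H^2$ as long as the
Strichartz norm defined below is finite~\cite{cazenave}, which justifies the differentiations that follow. No
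estimate depends on its $H^2$ norm.

The first step is to split $v$ into two solitons and a small radiation field $r$. For $\zeta=\eta+ip$ and small
$\|r\|_2$, the Zakharov--Shabat system
$\Psi_x=\bigl(\begin{smallmatrix}\zeta/2&r\\-\bar r&-\zeta/2\end{smallmatrix}\bigr)\Psi$ has solutions
$e^{\zeta x/2}A$ and $e^{-\zeta x/2}B$, where
\begin{equation}
  \label{jost}
  \begin{aligned}
    A_1&=1+\int_{-\infty}^xrA_2, & A_2&=-\int_{-\infty}^xe^{\zeta(x'-x)}\bar rA_1,\\
    B_2&=1+\int_x^\infty\bar rB_1, & B_1&=-\int_x^\infty e^{\zeta(x-x')}rB_2,
  \end{aligned}
\end{equation}
with integration over $x'$. Given $\sigma=(\eta_j,p_j,q_j,\gamma_j)_{j=1,2}$, put
$\mu_j=\zeta_j(x-q_j)+i\gamma_j$ and $\Psi_j=e^{\mu_j/2}A+e^{-\mu_j/2}B$ at $\zeta=\zeta_j$. Let $P_1$ and $P_2$ be
the orthogonal projectors onto $\Psi_1$ and $(\zeta_2+\bar\zeta_1-2\eta_1P_1)\Psi_2$. The dressing transformation
is
\begin{equation}
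  \B(\sigma,r)=r+2\eta_1(P_1)_{12}+2\eta_2(P_2)_{12}.
\end{equation}
We use three of its classical properties~\cite{cp,kt}. It is symmetric in the two solitons. It is inverted by
removing the two bound states from the Zakharov--Shabat spectrum. And it solves Eq.~\eqref{veq} with $F=0$ whenever
$r$ does, provided that $\eta_j$ and $p_j$ are constant, $\mathrm{d}q_j/\mathrm{d}t=2p_j$ and
$\mathrm{d}\gamma_j/\mathrm{d}t=\eta_j^2+p_j^2-1$.

We need bounds that are uniform in the positions. From now on $(\eta_j,p_j)$ lie in a compact set on which
$\eta_j>0$ and $p_1>p_2$. By Young's inequality, the Neumann series of Eq.~\eqref{jost} converge with
$A_1,B_2\in L^\infty$ and $A_2,B_1\in L^2\cap L^\infty$. Consider the ratio of the components of $\Psi_j$, namely
$(e^{\mu_j}A_1+B_1)/(e^{\mu_j}A_2+B_2)$ for $x<q_j$ and its reciprocal for $x>q_j$. It depends smoothly on
$(\sigma,r)$, with values in $L^2\cap L^\infty$. The matrix that defines $P_2$ has the nonzero eigenvalues
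$\zeta_2-\zeta_1$ and $\zeta_2+\bar\zeta_1$. Hence $\B-r$ is a smooth pointwise function of the two ratios, and it
vanishes when both do. It follows that $\B$ has uniformly bounded first and second derivatives as a map into $L^2$.
In the same series, the linear term is bounded pointwise by $C\|r\|_\infty$, the term bilinear in $r$ and $h$ by
$C\|r\|_\infty\|h\|_1$, and each multilinear term by the product of the $L^2$ norms of its arguments, with a factor
$C$ for each. With $\|r\|_*=\|r\|_\infty+\|r\|_2^2$, this gives
\begin{equation}
  \label{local}
  \begin{gathered}
    \|\B(\sigma,r)-\B(\sigma,0)\|_\infty\lesssim\|r\|_*,\\
    \|[D\B(\sigma,r)-D\B(\sigma,0)](\tilde\sigma,h)\|_\infty\\
    \lesssim\|r\|_*\,(|\tilde\sigma|+\|h\|_1+\|h\|_2).
  \end{gathered}
\end{equation}

At $r=0$, the projector $P_k$ tends exponentially to $\mathrm{diag}(0,1)$ on the left of $q_k$ and to
$\mathrm{diag}(1,0)$ on the right. Therefore $\B(\sigma,0)=Q_1+Q_2+O(e^{-\kappa|q_1-q_2|})$, together with its
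$\sigma$ derivatives, once the positions and phases are shifted according to
\begin{equation}
  \label{shift}
  e^{\mu_j}\to\lambda_j^{\pm1}e^{\mu_j},\qquad \lambda_j=\frac{\zeta_j+\bar\zeta_k}{\zeta_j-\zeta_k}.
\end{equation}
The upper sign applies when soliton $j$ is on the left of soliton $k$. Similarly, $W=D_r\B(\sigma,0)$ is the
identity plus a real-linear integral operator whose kernel is $O(e^{-\kappa|x-x'|})$. Far from both solitons it
reduces to a Fourier multiplier $\prod_j[(ik-\zeta_j)/(ik+\bar\zeta_j)]^{\pm1}$, of modulus one.

We can now invert $D\B(\sigma,0)$, recovering the orthogonality and closure relations of Kaup~\cite{kaup}. The
form $\langle h,h'\rangle=\mathrm{Im}\int\bar hh'$ is conserved by the linearized conservative flow. Let $h$ and
$h'$ be free waves with smooth compactly supported spectra that avoid $p_1$ and $p_2$; such waves are dense in
$L^2$. As $t\to\infty$ they decay rapidly near both solitons, and each spectral component ends up in a region where
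$W$ is a unimodular multiplier. Hence $\langle Wh,Wh'\rangle=\langle h,h'\rangle$ and
$\langle Wh,\partial_\sigma\B\rangle=0$. The matrix $\Gamma=\langle\partial_\sigma\B,\partial_\sigma\B\rangle$ is
bounded. Its determinant is the product of the two one-soliton values, because the flow of $\sigma$ and the
shift~\eqref{shift} have unit Jacobian. So $D\B(\sigma,0)$ has the uniformly bounded left inverse
\begin{equation}
  F\mapsto(\LL F,\,W^\#F),\qquad \LL F=\Gamma^{-1}\langle\partial_\sigma\B,F\rangle,
\end{equation}
where $W^\#$ is the adjoint of $W$ for this form. The range of $D\B(\sigma,0)$ is therefore closed. It contains
every smooth compactly supported $F$, since removing the two simple bound states of $\B(\sigma,0)+sF$ gives a
differentiable curve of preimages. Thus $D\B(\sigma,0)$ is invertible, and $(\sigma,r)$ are smooth local
coordinates in a uniform $L^2$ neighborhood of the two-soliton states.

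The second step is to write Eq.~\eqref{veq} in these coordinates. Let $\tilde\sigma$ be the deviation of
$\mathrm{d}\sigma/\mathrm{d}t$ from its conservative value, and write
\begin{equation}
  \label{req}
  r_t=i(r_{xx}+2|r|^2r-r)+f.
\end{equation}
Then $D\B(\sigma,r)(\tilde\sigma,f)=F$ exactly. Let $F_0$ be $F-R$ evaluated at $v=\B(\sigma,0)$, and put
$\tilde\sigma_0=\LL F_0$ and $f_0=W^\#F_0$. Both $F_0$ and $f_0$ are $O(\eps)$ and exponentially localized at the
solitons. The uniform bounds give
\begin{equation}
  \label{crude}
  |\tilde\sigma-\tilde\sigma_0|+\|f-f_0\|_2\lesssim\eps\|r\|_2(1+\|r\|_\infty)+\eps^{3/2}.
\end{equation}
For the parameters we can do better. Applying $\LL$ to the exact equation yields
\[
  \tilde\sigma-\tilde\sigma_0=\LL(F-F_0)-\LL[D\B(\sigma,r)-D\B(\sigma,0)](\tilde\sigma,f),
\]
and $\LL$ is bounded on $L^1$, $L^2$ and $L^\infty$. In the first term we use
$|F-F_0|\lesssim\eps|v-\B(\sigma,0)|(1+|r|)+\eps^2$. In the second we use Eq.~\eqref{local} for
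$(\tilde\sigma_0,f_0)$, and the $L^2$ bounds with Eq.~\eqref{crude} for the remainder. The result is
$|\tilde\sigma-\tilde\sigma_0|\lesssim\eps(\|r\|_*+\eps)$.

Let $t_\mathrm{c}$ be the first time at which $q_1=q_2$. From here on, $q_j$ and $\gamma_j$ denote the shifted
values, with the signs in Eq.~\eqref{shift} switched at $t_\mathrm{c}$. Up to the overlap of the tails, $\LL$ is the
one-soliton projection of adiabatic perturbation theory~\cite{karpman,kaupnewell}. With $\xi=\eta(x-q)$ and
$\tilde F=F_0e^{-i\gamma-ip(x-q)}$, its contributions to the $t$ derivatives are
\begin{align*}
  \tilde\eta&=\textstyle\int\sech\xi\,\mathrm{Re}\,\tilde F\,\mathrm{d}\xi,\\
  \tilde p&=\textstyle\int\sech\xi\tanh\xi\,\mathrm{Im}\,\tilde F\,\mathrm{d}\xi,\\
  \tilde q&=\textstyle\eta^{-2}\int\xi\sech\xi\,\mathrm{Re}\,\tilde F\,\mathrm{d}\xi,\\
  \tilde\gamma-p\tilde q&=\textstyle\eta^{-1}\int(1-\xi\tanh\xi)\sech\xi\,\mathrm{Im}\,\tilde F\,\mathrm{d}\xi.
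\end{align*}
In our case, with $s=\Pi/\eta^2$ and up to $O(\eps^2)$,
\begin{multline}
  \label{Ftilde}
  \tilde F=-\eps\eta\sech\xi+\frac{4\eps\rho\eta^2}{\pi d}\sech^2\xi\\
  \times[\cos(\theta+s\xi)-3i\sin(\theta+s\xi)].
\end{multline}
Integration by parts reduces each driving term to
$\int\sech^3\xi\cos s\xi\,\mathrm{d}\xi=\frac\pi2(1+s^2)\sech\frac{\pi s}{2}$ and its $s$ derivative. For each LDS
we obtain
\begin{equation}
  \label{mod}
  \begin{aligned}
    \dot\theta&=\Omega/\eps-2G_\eta\sin\theta+O(E),\\
    \dot\eta&=-2\eta+2G\cos\theta+O(E),\\
    \dot\Pi&=-2\Pi-\eta d_X-2\Pi K_X+O(E),\\
    \dot X&=2K+2\Pi/\eta+O(E).
  \end{aligned}
\end{equation}
Here $\Omega=\eta^2+\Pi^2/\eta^2-d$ and $G=\rho(1+\Omega/d)\sech(\pi s/2)$ are regarded as functions of $\eta$ and
$Y=(\Pi,X,T)$, and
\begin{equation}
  E=\|r\|_*+e^{-\kappa|q_1-q_2|}+\eps.
\end{equation}
We abbreviate the last two lines of Eq.~\eqref{mod} as $\dot Y=\Y(Y,\eta)+O(E)$. Setting $\eta=\eta_*(Y)$ in them
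gives Eq.~\eqref{locked}. Dropping the $\cos\theta$ term instead gives Eq.~\eqref{free}.

The third step is the radiation estimate. Let $\|r\|_S=\sup_t\|r\|_2+\|r\|_{L^4_tL^\infty_x}$. The Strichartz
inequalities~\cite{cazenave} bound this norm by the $L^2$ norm of the data for a free wave. For the response to a
source they bound it by the norm of the source in $L^1_tL^2_x$, or in $L^{4/3}_tL^1_x$. Suppose that
$\|r\|_S\le\eps^{1/4}$ up to some time $t\le T_*/\eps$. Equation~\eqref{crude} then shows that $|q_1-q_2|$ falls
and grows linearly in $t$, up to bounded terms. By H\"older's inequality, on any interval of length $\ell$ in $T$,
\begin{equation}
  \label{Eint}
  \int E\,\mathrm{d}T\lesssim\ell^{3/4}\eps^{1/4}\|r\|_S+\ell\|r\|_S^2+\eps.
\end{equation}
This is $O(\sqrt\eps)$, which would allow an $O(1)$ change in $w$. The pendulum requires slightly more. We claim
that \emph{if, in addition, $(\eta_j,p_j,X_j)$ converge uniformly to the scenario up to that time, then
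$\|r\|_S=o(\eps^{1/4})$.}

The essential point is that the linear response to $f_0$ is $o(\eps^{1/4})$. Any part of $f_0$ whose
$L^{4/3}_tL^1_x$ norm is an arbitrarily small multiple of $\eps^{1/4}$ may be discarded. As the solitons separate,
the kernel of $W^\#$ near soliton $j$ converges exponentially. The limit depends on $q_j$ and $\gamma_j$ only
through a translation and a phase rotation, and does not depend on the position or phase of the other soliton. By
Eq.~\eqref{Ftilde}, we may therefore replace $f_0$ by
\[
  \eps\sum_j\sum_{n=-1}^{1}e^{i(\gamma_j+n\theta_j)}\G_{jn}(x-q_j),
\]
with exponentially localized profiles that depend continuously on the slow variables on either side of
$t_\mathrm{c}$. Each term has the frequency $\omega=\eta^2+n\Omega$ in the frame of its soliton. In an admissible
scenario $\omega\neq0$ almost everywhere. We cut the range of $T$ into short intervals, with a cut at
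$t_\mathrm{c}$, and discard those on which $|\omega|$ falls below a small constant $\omega_0$. On each of the others
we freeze the profile, together with the slowly varying corrections to the position and phase. What is left is a
finite number, independent of $\eps$, of sources
\[
  \eps\,e^{i\Theta(t)}\G(x-q^0(t)),\qquad q^0_t=2p,\quad \Theta_t=\omega+p^2-1,
\]
each acting on one interval.

The squared $L^2$ norm of the response to such a source is a double integral over two times $t$ and $t'$. For
$\tau=t-t'$ between $0$ and $1$, the integrand is $O(\eps^2)$. For $\tau>1$ we expand the free propagator
$(4\pi i\tau)^{-1/2}e^{i(x-x')^2/4\tau-i\tau}$ about the two centers. The integrand becomes
\begin{equation}
  \frac{\eps^2|\hat\G(\bar p)|^2}{\sqrt{4\pi i\tau}}\,e^{i\vartheta}+O(\eps^2\tau^{-3/2}),
\end{equation}
where $\bar p$ is the mean of $p$ over $[t',t]$ and $\vartheta=\Theta(t')-\Theta(t)+(\bar p^2-1)\tau$.
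Differentiation gives
\[
  \partial_t\vartheta=-\omega-(p-\bar p)^2.
\]
On a short enough interval, $|\partial_t\vartheta|\ge\omega_0/2$. Moreover $p$, $\bar p$ and $\omega$ have bounded
total variation in $t$, by Eqs.~\eqref{mod} and~\eqref{Eint}. One integration by parts shows that the $t$ integral
is $O(\eps^2)$. The $t'$ integral runs over a length $O(1/\eps)$, so the response is $O(\sqrt\eps)$ in $L^2$ at
all times. For its $L^4_tL^\infty_x$ norm, divide the interval into $m$ equal parts. On each part the response is a
free wave of norm $O(\sqrt\eps)$, plus a term of norm $O(m^{-3/4}\eps^{1/4})$ generated within that part. Summing
fourth powers gives $O(m^{1/4}\eps^{1/2}+m^{-1/2}\eps^{1/4})$, which is $o(\eps^{1/4})$ for $m\sim\eps^{-1/3}$.

The other terms of Eq.~\eqref{req} are perturbative. On an interval of length $\ell\le1$ in $T$, the cubic term and
$f-f_0$ have $L^1_tL^2_x$ norm at most $C\ell^{1/2}\|r\|_S+C\sqrt\eps$, by Eq.~\eqref{crude} and the assumption
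$\|r\|_S\le\eps^{1/4}$. For small fixed $\ell$, the first of these is absorbed on the left of the Strichartz
inequality. The initial radiation is $o(\sqrt\eps)$, and finitely many such intervals cover $[0,T_*]$. This proves
the claim. By Eq.~\eqref{Eint}, it gives $\int E\,\mathrm{d}T=o(\sqrt\eps)$.

The fourth step concerns a locked LDS, with $(\theta,w)$ in a compact part of the interior of the separatrix loop.
Then $\dot Y=\Y(Y,\eta_*)+O(\sqrt\eps+E)$, so $Y$ converges to the solution of Eq.~\eqref{locked} by Gronwall's
inequality. Only the bound $\int E\,\mathrm{d}T=O(\sqrt\eps)$ is needed for this. At $\eta=\eta_*$ we have
$\Omega_\eta=M$ and $G=g$. We also have $\nabla\eta_*\cdot\Y_\eta=0$, because
\[
  \nabla\Omega\cdot\Y_\eta=(2\Pi/\eta^2)(-d_X)+(-d_X)(-2\Pi/\eta^2)=0.
\]
Expanding Eq.~\eqref{mod} about $\eta_*$ gives, up to errors $O(E/\sqrt\eps)$,
\begin{equation}
  \label{nearres}
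  \begin{aligned}
    \dot\theta&=\eps^{-1/2}H_w+\tfrac12\Omega_{\eta\eta}w^2-2G_\eta\sin\theta,\\
    \dot w&=-\eps^{-1/2}H_\theta-2w+2wG_\eta\cos\theta.
  \end{aligned}
\end{equation}
The terms of order one have divergence exactly $-2$. Now $J$ is a smooth function of $(\theta,w,Y)$ that is constant
along the fast flow. Over one frozen period, the slow drift of $Y$ contributes zero to the mean of $\dot J$, which
is the usual adiabatic invariance of the action~\cite{arnold}. The order-one terms contribute $-2J$, by the
divergence theorem. A period lasts $O(\sqrt\eps)$, and during it the trajectory departs from the frozen orbit by
$O(\sqrt\eps+\eps^{-1/2}\int E\,\mathrm{d}T)$. Summing over the periods between $T_0$ and $T$ gives
\begin{equation}
  \label{action}
  J(T)=J(T_0)e^{-2(T-T_0)}+O\Bigl(\sqrt\eps+\eps^{-1/2}\!\int E\,\mathrm{d}T\Bigr).
\end{equation}

The fifth step is the collision. The coordinates $(\sigma,r)$ pass through it continuously, and only the
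shift~\eqref{shift} changes. It multiplies $e^{\mu_1}$ by $\lambda_1^{-2}$ and $e^{\mu_2}$ by $\lambda_2^2$. The
positions $q_j$ jump by $O(1)$, so $Y$ jumps by $O(\eps)$ and $w$ by $O(\sqrt\eps)$. Up to $O(\eps)$, the phases
$\theta_j$ jump by $\pm2(s_j\ln|\lambda_j|-\arg\lambda_j)$, with the upper sign for $j=1$. Both LDSs are locked at
the same place, so $\zeta_j-iK=\sqrt d\,e^{i\alpha_j}+o(1)$. Hence $\lambda_1\to-ie^{\Lambda-i\alpha_2}$ and
$\lambda_2\to ie^{\Lambda-i\alpha_1}$, and the jumps tend to the kicks~\eqref{kicks}.

An LDS that arrives with $J=o(1)$ thus leaves from $(\theta_*+\delta_j,0)$, up to $o(1)$. Modulo $2\pi$, this point
lies a distance $y_j$ to the right of the saddle at $-\theta_*$, and its energy is $2gU_j$ below that of the
saddle. The function $U$ vanishes at $y=0$, increases up to $y=2\theta_*$, and then decreases up to $y=2\pi$. So the
point is inside the separatrix loop exactly when $U_j>0$.

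If $U_j<0$, the frozen pendulum rolls to the left over this saddle and over all the later, lower ones, and
$w\to-\infty$. By Eq.~\eqref{Eint}, the true motion converges to the frozen one on intervals of length
$O(\sqrt\eps)$. For any fixed $L$ it therefore reaches $\Omega=-L\sqrt\eps$ at a time $T_L\to T_\mathrm{c}$. We must
exclude recapture. By Eq.~\eqref{mod},
\[
  \dot\Omega=-a_0+a_1\cos\theta+O(E),
\]
where $a_0$ and $a_1$ are smooth in $(\eta,Y)$, and $a_0=2gM\cos\theta_*>0$ at the collision. Hence $a_0\ge2c>0$ on
a fixed short interval after $T_L$. As long as $\Omega\le-\frac12[L\sqrt\eps+c(T-T_L)]$, we can integrate by parts
using $\dot\theta=\Omega/\eps+O(1+E)$, and find
\[
  \Bigl|\int_{T_L}^Ta_1\cos\theta\,\mathrm{d}T\Bigr|
  \lesssim\frac{\sqrt\eps}{L}+\int_{T_L}^T\frac{\eps(1+E)}{\Omega^2}\,\mathrm{d}T\lesssim\sqrt\eps.
\]
It follows that $\Omega\le-L\sqrt\eps-2c(T-T_L)+C\sqrt\eps$, with $C$ independent of $L\ge1$. For $L>2C$ this
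improves the assumed bound, which therefore holds on the whole short interval. The same integration by parts shows
that the $\cos\theta$ term in $\dot\eta$ integrates to $O(\sqrt\eps)$. Beyond that interval, condition (iii) keeps
$\Omega$ away from zero and the argument continues to apply. So the LDS converges to the solution of
Eq.~\eqref{free}. Again, only the assumption $\|r\|_S\le\eps^{1/4}$ was used.

We can now close the estimates. Consider the longest time interval on which $\|r\|_S\le\eps^{1/4}$, the slow
variables stay within a small fixed distance of the scenario, and the area $J$ of each locked LDS stays within a
small fixed margin of its predicted value. Before $t_\mathrm{c}$, the fourth step gives convergence of the slow
variables. The third step then gives $\|r\|_S=o(\eps^{1/4})$, and Eq.~\eqref{action} gives $J=o(1)$. None of the
three conditions can fail, so the collision is reached, with $\eps t_\mathrm{c}\to T_\mathrm{c}$. After it, the
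fourth and fifth steps give convergence of the slow variables of the retained and released LDSs. The third step
applies once more, and Eq.~\eqref{action} with condition (ii) keeps each retained LDS inside its separatrix. The
interval therefore extends to $T_*$. Equation~\eqref{main} follows from $\|v-\B(\sigma,0)\|_2\lesssim\|r\|_2$.

Finally, suppose that both LDSs are released. Since $\|Q_j\|_2^2=2\eta_j$, the norm $\|v\|_2$ is small at a large
time $T_*$. While it remains small, the Strichartz inequalities for Eq.~\eqref{veq} give
$\int_t^{t+1}\|v\|_\infty\lesssim\|v(t)\|_2+\eps^{3/2}$. The energy balance reads
\[
  \frac{\mathrm{d}}{\mathrm{d}t}\|v\|_2\le-\eps(1-C\|v\|_\infty-C\eps)\|v\|_2+\|R\|_2.
\]
Hence $\|v(t+1)\|_2\le e^{-\eps/2}\|v(t)\|_2+C\eps^{3/2}$, and the last term is absent once $\Phi$ vanishes.
Iterating this inequality completes the proof.

To our knowledge, these results give the first proof that colliding LDSs of the AC-driven damped NLSE can
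annihilate or leave a single survivor, and the first explicit rule for the outcome. They add transmission to the
scenarios of~\cite{jang}, and show that the phase profile can choose among the outcomes, and choose the survivor, at
one setting of the driving frequency and strength. The results are asymptotic, and we do not estimate how large
$\Delta$ must be. They require distinct initial velocities, however small, and they do not cover the overdamped
collisions at $\Delta\approx3$ observed in~\cite{jang}. Annihilation is proved for all time, whereas survivors are
followed for any prescribed number of photon lifetimes. In a highly detuned Kerr resonator, Eqs.~\eqref{kicks}
and~\eqref{criterion} could be tested by varying only the waveform sent to the phase modulator.

\begin{thebibliography}{99}
\bibitem{purwins} H.-G. Purwins, H. U. B\"odeker, and Sh. Amiranashvili, Adv. Phys. \textbf{59}, 485 (2010).
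\bibitem{leo} F. Leo, S. Coen, P. Kockaert, S.-P. Gorza, Ph. Emplit, and M. Haelterman, Nat. Photonics \textbf{4}, 471 (2010).
\bibitem{review} S. G. Murdoch, F. Leo, X. Xue, S. Coen, and M. Erkintalo, arXiv:2606.20026.
\bibitem{jang} J. K. Jang, M. Erkintalo, K. Luo, G.-L. Oppo, S. Coen, and S. G. Murdoch, New J. Phys. \textbf{18}, 033034 (2016); arXiv:1504.07231.
\bibitem{saha} M. Saha, S. Roy, and S. K. Varshney, arXiv:1907.02954.
\bibitem{weng} W. Weng, R. Bouchand, and T. J. Kippenberg, Phys. Rev. X \textbf{10}, 021017 (2020).
\bibitem{cai} D. Cai, A. R. Bishop, N. Gr{\o}nbech-Jensen, and B. A. Malomed, Phys. Rev. E \textbf{49}, 1677 (1994).
\bibitem{parra} P. Parra-Rivas, D. Gomila, P. Colet, and L. Gelens, Eur. Phys. J. D \textbf{71}, 198 (2017).
\bibitem{leshem} A. Leshem, S. Akter, L. Courtright, P. Shandilya, C. R. Menyuk, and O. Gat, Phys. Rev. E \textbf{113}, 014207 (2026).
\bibitem{silvestri} C. Silvestri, P. G. Kevrekidis, S. Coen, C. M. de Sterke, and A. F. J. Runge, arXiv:2609.12269.
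\bibitem{bengel} L. Bengel, arXiv:2312.08205.
\bibitem{bengelderijk} L. Bengel and B. de Rijk, Physica D \textbf{483}, 134922 (2025); arXiv:2608.14077.
\bibitem{nishiura} Y. Nishiura, T. Teramoto, and K.-I. Ueda, arXiv:2306.06421.
\bibitem{kaupnewell} D. J. Kaup and A. C. Newell, Proc. R. Soc. Lond. A \textbf{361}, 413 (1978); Phys. Rev. B \textbf{18}, 5162 (1978).
\bibitem{nozaki} K. Nozaki and N. Bekki, Physica D \textbf{21}, 381 (1986).
\bibitem{zs} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{mp} T. Mizumachi and D. Pelinovsky, arXiv:1011.5922.
\bibitem{cp} A. Contreras and D. E. Pelinovsky, arXiv:1307.2975.
\bibitem{kt} H. Koch and D. Tataru, arXiv:2008.13352.
\bibitem{ll} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. \textbf{58}, 2209 (1987).
\bibitem{barashenkov} I. V. Barashenkov and Yu. S. Smirnov, Phys. Rev. E \textbf{54}, 5707 (1996).
\bibitem{firth} W. J. Firth and A. J. Scroggie, Phys. Rev. Lett. \textbf{76}, 1623 (1996).
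\bibitem{tweezing} J. K. Jang, M. Erkintalo, S. Coen, and S. G. Murdoch, Nat. Commun. \textbf{6}, 7370 (2015).
\bibitem{cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\bibitem{kaup} D. J. Kaup, J. Math. Anal. Appl. \textbf{54}, 849 (1976).
\bibitem{karpman} V. I. Karpman and E. M. Maslov, Sov. Phys. JETP \textbf{46}, 281 (1977).
\bibitem{arnold} V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, Berlin, 2006), Chap.~6.
\end{thebibliography}

\end{document}
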